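# Entropic Ricci bounds force orbifold singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li recently proved that two-sided entropic Ricci bounds at an isolated conic singularity force the link to have constant curvature one. We remove the conic structure from the hypotheses and allow non-isolated singular sets of codimension greater than two. We also determine the space itself, not only its tangent cone: it is a Riemannian orbifold whose metric lies in $W^{2,q}$ for all $q<\infty$. The codimension threshold and the Sobolev regularity are both sharp. For Einstein metrics, the entropic upper bound characterizes smooth orbifold points. For RCD spaces we also prove Li's conjecture on heat-flow upper bounds, in a stronger form.

## 1. Introduction

Let $(X,d,m)$ be a metric measure space. For a $W_2$-geodesic $(\mu^a)_{a\in[0,1]}$, put
$$\mathcal D(\mu)=\partial_a\mathrm{Ent}_m(\mu^a)|_{1-}-\partial_a\mathrm{Ent}_m(\mu^a)|_{0+}.$$
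Following [St, ELS, Li], define
$$\eta(x,y)=\sup_{\varepsilon>0}\inf_\mu\frac{\mathcal D(\mu)}{W_2^2(\mu^0,\mu^1)},\qquad \eta_*(p)=\liminf_{x,y\to p}\eta(x,y),\qquad \eta^*(p)=\limsup_{x,y\to p}\eta(x,y).$$
The infimum is over non-constant geodesics whose endpoints have finite entropy and are supported in $B_\varepsilon(x)$ and $B_\varepsilon(y)$. The function $\eta$ is lower semicontinuous. The one-sided derivatives exist for all transports used below, so the choice of Dini derivatives is immaterial.

Sturm's heat-flow upper bound is
$$\vartheta^*(p)=\limsup_{x,y\to p}\vartheta^+(x,y),\qquad \vartheta^+(x,y)=-\liminf_{t\to0}\frac1t\log\frac{W_2(P_t\delta_x,P_t\delta_y)}{d(x,y)}.$$

### Previous results

Li [Li] studied the condition
$$\eta_*(p)>-\infty,\qquad \eta^*(p)<+\infty. \tag{E}$$

- At the vertex of an exact cone over a smooth compact weighted fibre, (E) holds exactly when the cone is unweighted and the fibre has curvature one and convex boundary [Li, Theorem 1.2].
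- Suppose $g=dr^2+r^2h_r$ converges to a cone over a smooth closed link $(F,h_0)$, at a polynomial rate and with two derivatives. Then (E) forces $\mathrm{Sec}_{h_0}\equiv1$ [Li, Theorem 1.3].

Erbar and Sturm [ES] proved that an exact RCD cone with $\vartheta^*<\infty$ at the vertex is Euclidean. Li conjectured that $\vartheta^*<\infty$ at a conic singularity forces the link to be the unit sphere.

Classical removability theorems treat isolated singularities under integral curvature assumptions [BKN, SY]. Honda and Sun [HS] characterize Einstein 4-orbifolds with discrete singular set. For non-isolated singularities, Antonelli and Székelyhidi [AS, Theorem 1.4] consider non-collapsed RCD spaces that are smooth with bounded Ricci curvature outside a set of Assouad codimension $>2$. They show that the points with *Euclidean* tangent cones form a $C^{1,\alpha}$ Riemannian manifold.

### New results

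Throughout, $(M,g)$ is a connected smooth Riemannian manifold without boundary, of dimension $n\ge3$, and $(X,d)$ is its metric completion. For $f\in C^\infty(M)$, put
$$S=X\setminus M,\qquad \rho=d(\cdot,S),\qquad m=e^{-f}\mathrm{vol}_g,\qquad \mathrm{Ric}_f=\mathrm{Ric}+\nabla^2f.$$
Both $m$ and $\mathrm{vol}$ give $S$ measure zero.

Call $p\in S$ **thin** if it has a compact neighbourhood $W$ such that $|\nabla f|$ is bounded on $W\cap M$ and, for some $\sigma\in(0,1)$ and $C,r_0>0$,
$$\mathrm{vol}\big(B_r(x)\cap\{\rho<t\}\big)\le C\,t^{2+\sigma}r^{n-2-\sigma}\qquad(x\in W,\ 0<t\le r\le r_0). \tag{V}$$
This says that $S$ has codimension greater than two. At an isolated singularity, (V) follows from $\mathrm{vol}\,B_r(p)\le Cr^n$.

**Theorem A.** *Let $p$ be thin and satisfy* (E). *Then there exist*

- *a finite group $\Gamma\subset O(n)$ and a ball $B\subset\mathbb R^n$ centred at $0$;*
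- *a $\Gamma$-invariant Riemannian metric $\hat g$ and a $\Gamma$-invariant function $\hat f$ on $B$, both in $W^{2,q}$ for every $q<\infty$;*
- *a $\Gamma$-invariant map $\Psi:B\to X$ with $\Psi(0)=p$,*

*such that $\Psi$ identifies a neighbourhood of $0$ in $(B,\hat g,e^{-\hat f}\mathrm{vol}_{\hat g})/\Gamma$ with a neighbourhood of $p$ in $(X,d,m)$. Over $M$, the map $\Psi$ is a smooth local isometry. If $\mathrm{Ric}_f=\lambda g$ near $p$ for a constant $\lambda$, then $\hat g$ and $\hat f$ are smooth.*

In particular, the tangent cone at $p$ is unique and equals $\mathbb R^n/\Gamma$. The volume density is $1/|\Gamma|$, and if it is one, the metric itself extends across $S$ near $p$.

Every conic singularity in the sense of [Li] is thin, even with no control on derivatives. So Theorem A contains Li's Theorem 1.3. It assumes no link, no asymptotics, no bound on the curvature tensor and no RCD condition.

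**Theorem B.** *Let $p$ be thin, with $\eta_*(p)>-\infty$ and $\mathrm{Ric}_f=\lambda g$ near $p$. Then $\eta_*(p)=\lambda$, and*
$$\eta^*(p)=\begin{cases}\lambda&\text{if $p$ is a smooth orbifold point},\\+\infty&\text{otherwise.}\end{cases}$$

Say that $S$ has *Assouad codimension $>2$ near $p$* if there are $s<n-2$ and $C$ such that $S\cap B_r(x)$ is covered by $C(r/t)^s$ balls of radius $t$, for all $x$ near $p$ and all small $t\le r$. Isolated points qualify.

**Corollary C.** *Let $(X,d,m)$ be $\mathrm{RCD}(K,N)$ with $N<\infty$, and let $S$ have Assouad codimension $>2$ near $p\in S$.*

1. *If $\eta^*(p)<\infty$, the conclusion of Theorem A holds.*
2. *If $\vartheta^*(p)<\infty$, it holds with $\Gamma=\{1\}$.*

*Moreover, the dichotomy of Theorem B holds at every point of every non-collapsed Gromov–Hausdorff limit of complete Einstein $n$-manifolds with bounded Einstein constants.*

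Part 2 proves Li's conjecture for RCD spaces and removes the singularity altogether.

**Corollary D.** *Let $F$ be the compact completion of a connected weighted $(n-1)$-manifold $(F_0,h,e^{-\phi}\mathrm{vol}_h)$. Assume that $F\setminus F_0$ is empty or satisfies* (V) *with $n-1$ in place of $n$. For the $(K,N)$-cone over $F$, with $N\ge n-1$ and vertex $o$, the following are equivalent:*

1. (E) *holds at $o$.*
2. *$N=n-1$, $\phi$ is constant, and $F\cong\mathbb S^{n-1}/\Gamma$ for a finite group $\Gamma\subset O(n)$, not necessarily acting freely.*
3. *$\eta_*\equiv\eta^*\equiv(n-1)K$.*

This extends the closed-fibre case of Li's Theorem 1.2 to singular fibres. Boundaries are not treated here, because the orbifold conclusion already fails in codimension two. Section 8 shows this, and also that $q=\infty$ is impossible in Theorem A.

**Outline.** The lower bound in (E) makes geodesics avoid $S$. The upper bound gives the subcritical estimate $|\mathrm{Rm}|\lesssim\rho^{-1}$ in an averaged sense. Together they imply that every blow-up is a flat orbifold. We then construct the orbifold cover from an almost parallel tensor field with stabilizer $\Gamma$, which avoids any induction over strata. Finally we construct harmonic coordinates on this cover.

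## 2. Transport estimates

Assume that $p$ is thin and $\eta_*(p)>-\infty$. We work in a small ball about $p$, which we shrink finitely many times. A *segment* is a minimizing geodesic parametrized on $[0,1]$, and its length is denoted $\ell\le1$. Every $W_2$-geodesic has the form $\mu^a=(e_a)_\#\pi$ for an *optimal plan* $\pi$ on segments.

At $x\in M$, the numbers $\eta_*(x)$ and $\eta^*(x)$ are the extreme eigenvalues of $\mathrm{Ric}_f$ ([St]; see [Li, §2.1]). Fix $\Lambda>0$ with $\eta>-\Lambda$ near $p$. Then $\mathrm{Ric}_f\ge-\Lambda$ there.

We recall the Jacobian calculus ([CMS]; see [Li, §2.2]). Let $\pi$ be an optimal plan whose segments lie in $M$, with $\mu^0=\varrho m$. Along almost every segment $\gamma$ there is a symmetric solution of
$$U'+U^2+R_\gamma=0,\qquad R_\gamma=\mathrm{Rm}(\cdot,\dot\gamma)\dot\gamma,$$
written in a parallel frame, with the following property. For $a<1$, the density of $\mu^a$ at $\gamma_a$ is $e^{j(a)}$, where
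$$j(a)=\log\varrho(\gamma_0)+f(\gamma_a)-f(\gamma_0)-\int_0^a\mathrm{tr}\,U,\qquad j''=|U|^2+\mathrm{Ric}_f(\dot\gamma,\dot\gamma). \tag{2.1}$$
Restricting $\pi$ to a subset of segments does not change $j'$. If both endpoint entropies are finite, monotone convergence gives
$$\mathcal D(\mu)=\iint_0^1\big(|U|^2+\mathrm{Ric}_f(\dot\gamma,\dot\gamma)\big)\,da\,d\pi. \tag{2.2}$$

Incompleteness of $M$ is harmless here. Exhaust $\pi$ by its restrictions to segments lying in compact sets $Q\subset M$. Each restriction remains optimal for a complete metric on $M$ that dominates $g$ and equals $g$ near $Q$.

**Lemma 1.** *For an optimal plan between absolutely continuous measures supported near $p$, almost every segment avoids $S$.*

*Proof.* Otherwise, restrict $\pi$ to the segments meeting $S$. Let $0<\tau\le\tau'<1$ be the first and last meeting times. Applying (2.1) to initial pieces and to reversed final pieces defines $j$ on $[0,\tau)\cup(\tau',1]$. The density of $(e_a)_\#(\pi|_{\{\tau>a\}})$ at $\gamma_a$ is at most $e^{j(a)}$.

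We claim that for almost every $\gamma$ and all rational $a<\tau$ and $b>\tau'$,
$$j'(b)-j'(a)\ge-\Lambda\ell^2(b-a). \tag{2.3}$$
If not, there are rationals $a<a'<b'<b$ and a set $E$ of positive measure on which (2.3) fails, $a'<\tau$ and $b'>\tau'$. We may assume that $|j|+|j'|$ is uniformly bounded on $[a,a']\cup[b',b]$ for $\gamma\in E$.

Take an off-diagonal point $(x,y)$ in the support of $(e_a,e_b)_\#(\pi|_E)$. Keep only those $\gamma\in E$ with $\gamma_a\in B_\varepsilon(x)$ and $\gamma_b\in B_\varepsilon(y)$. Normalize, and reparametrize $[a,b]$ to $[0,1]$. The resulting $W_2$-geodesic has endpoints of finite entropy, and
$$\mathcal D=(b-a)\int\big(j'(b)-j'(a)\big)<-\Lambda W_2^2.$$
As $\varepsilon$ is arbitrary, $\eta(x,y)\le-\Lambda$, a contradiction. This proves the claim.

Fixing $b$ in (2.3) shows that $j'$, and hence $j$, is bounded above on $[0,\tau)$. Choose a set $E$ of positive measure on which this bound is uniform and $\rho(\gamma_0)\ge t_0>0$. For $t<t_0$, each $\gamma\in E$ spends time at least $t$ in $\{\rho<t\}$ before $\tau$. By (V),
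$$t\,\pi(E)\le C\,m(W\cap\{\rho<t\})=O(t^2),$$
which is impossible as $t\to0$. ∎

The next proof adapts an argument of Cheeger and Colding [CC].

**Lemma 2.** *For each $x\in M$ near $p$, almost every $y$ near $p$ is joined to $x$ by a segment in $M$.*

*Proof.* Otherwise there is a compact set $A\subset M$ of positive measure such that every segment from $A$ to $x$ meets $S$. Fix $t<\rho(x)/8$. By compactness, there is $\delta<\rho(x)/8$ such that every segment from $A$ to $B_\delta(x)$ meets $\{\rho<t\}$.

Transport the normalized measure $m|_A$ optimally to the normalized measure $m|_{B_\delta(x)}$. By Lemma 1, (2.1) applies. Since $\nabla f$ is bounded,
$$j''\ge (j')^2/(n+1)-C.$$
So the positive function $w=e^{-j/(n+1)}$ satisfies $w''\le Cw$. By comparison, $w(a)\ge c(1-a)w(0)$. The densities of $\mu^a$ are therefore bounded for $a\le1-\rho(x)/2$, independently of $t$ and $\delta$.

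During these times, every segment spends time at least $t$ in $\{\rho<2t\}$. Thus $t\le C\,m(W\cap\{\rho<2t\})$, contradicting (V). ∎

**From here to the end of Section 6, assume also that $\eta<\Lambda$ near $p$.** Then $|\mathrm{Ric}_f|\le C$.

Li observed that the term $|U|^2$ in (2.2) detects the full curvature tensor. The next lemma is a uniform quantitative version of this observation.

**Lemma 3.** *If $\gamma$ is a segment in $M$ near $p$, then $d\exp_{\gamma_0}$ at $\dot\gamma_0$ differs from parallel transport along $\gamma$ by at most $C\ell$.*

*Proof.* By continuity, we may assume that $\gamma$ extends as a minimizing geodesic in $M$ beyond both ends. Then it is the only segment between its endpoints $x$ and $y$. Hence all segments from $B_\varepsilon(x)$ to $B_\varepsilon(y)$ converge to $\gamma$ as $\varepsilon\to0$.

By $\eta(x,y)<\Lambda$ and (2.2), for each small $\varepsilon$ one of these segments, of length $\ell_\varepsilon$, carries a symmetric Riccati solution with
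$$\int_0^1|U|^2\le2\Lambda\ell_\varepsilon^2.$$
Solve $A'=UA$ with $A(0)=I$. Then $|A^{\pm1}-I|\le C\ell_\varepsilon$. Since $U$ is symmetric,
$$J(a)=A(a)\int_0^a(A^TA)^{-1}$$
solves the Jacobi equation with $J(0)=0$ and $J'(0)=I$. So $J(1)$ represents $d\exp$, and $|J(1)-I|\le C\ell_\varepsilon$. Let $\varepsilon\to0$. ∎

**Lemma 4.** *The following hold for $x$ near $p$ and small $r$.*

(a) *$cr^n\le\mathrm{vol}\,B_r(x)\le Cr^n$.*

(b) *Let $0<4t\le\rho(x)\le r$. Outside a set of volume at most $C(r/\rho(x))^{n-1}r^{n-1}t$, every point of $B_r(x)$ is joined to $x$ by a segment in $\{\rho\ge t\}$.*

(c) *If $0<\rho(x)<r$, there is a path in $M$ from $x$ to $\{\rho\ge r\}$ along which $\int\rho^{-\beta}ds\le C_\beta r^{1-\beta}$ for every $\beta\in[0,1)$.*

*Proof.* For $x\in M$, let $D_x\subset T_xM$ be the star-shaped set of initial velocities of segments in $M$. The map $\exp_x$ is injective on $D_x$, apart from the null set of endpoints of rays. On $D_x\cap B_r$ its Jacobian lies in $[\frac12,2]$ by Lemma 3. Its image has full measure in $B_r(x)$ by Lemma 2.

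Since $|D_x\cap B_r|/r^n$ is non-increasing, comparison with a fixed radius gives (a). The case $x\in S$ follows by approximation.

For (b), let $\Theta$ be the set of unit vectors whose ray contains a point of $D_x\cap B_r$ mapped into $\{\rho<t\}$. The interval of length $t$ preceding that point lies outside $B_{\rho(x)/2}$ and is mapped into $\{\rho<2t\}$. By (V),
$$|\Theta|\,t\,(\rho(x)/2)^{n-1}\le Ct^2r^{n-2}.$$
The exceptional set has volume at most $2|\Theta|r^n$, which proves (b).

For (c), put $s=\rho(x)$. By (a) and (V), for a large constant $L$ the set $\{\rho\ge2s\}$ fills at least half of $B_{Ls}(x)$. Apply (b) with $t=cs$ and $c$ small. It gives a segment of length at most $Ls$, lying in $\{\rho\ge cs\}$, from $x$ to $\{\rho=2s\}$. Iterate and sum the geometric series. ∎

Packing balls centred on $S$, and using (a) and (V), gives $\mathcal H^{n-2}(S)=0$ near $p$.

## 3. Subcritical curvature decay

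Fix $q=2n$ and write $\Delta_f=\Delta-\nabla_{\nabla f}$. In $f$-harmonic coordinates, $\Delta_f=g^{ab}\partial_a\partial_b$ on functions. Bochner's formula then reads
$$g^{ab}\partial_a\partial_bg^{ij}=Q^{ij}(g,\partial g)+2\,\mathrm{Ric}_f^{ij}, \tag{3.1}$$
where $Q$ is quadratic in $\partial g$.

Let $\iota(x)$ be the largest $r\le\rho(x)/10$ such that $\exp_x$ is a diffeomorphism on $B_r(0)$.

**Lemma 5.** *Let $x\in M$ be near $p$, and suppose $\iota\ge r$ on $B_r(x)$. For the metric $r^{-2}g$ there are $f$-harmonic coordinates centred at $x$, with range $B_{1/10}$, in which $\|g_{ij}-\delta_{ij}\|_{W^{2,q}}\le Cr$.*

*Proof.* Note that $r\le d(x,p)$ is small. Work in the rescaled metric. By Lemma 3, normal coordinates $v$ at any $y\in B_1(x)$ satisfy $|g_{ij}(v)-\delta_{ij}|\le Cr|v|$. In these coordinates, $\Delta_fu=0$ becomes
$$\mathrm{div}(a\nabla u)=0,\qquad |a(v)-I|\le Cr|v|.$$

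Let $u:B_1(x)\to\mathbb R^n$ be $f$-harmonic with boundary values $\exp_x^{-1}$. The energy estimate gives $\|u-\exp_x^{-1}\|_{L^2}\le Cr$.

Fix $y\in B_{1/4}(x)$. On $B_{1/2}(0)$, the differential of $\exp_x^{-1}\circ\exp_y$ is within $Cr$ of $O(n)$. By John's rigidity theorem [Jo], this map is uniformly within $Cr$ of a Euclidean isometry $L$. Thus $w=u\circ\exp_y-L$ satisfies
$$\|w\|_{L^2}\le Cr,\qquad \mathrm{div}(a\nabla w)=\mathrm{div}\big((I-a)\nabla L\big).$$
The pointwise Schauder estimate uses only the moduli of continuity of the coefficients and data at the origin. It gives $|\nabla w(0)|\le Cr$.

So $du$ is within $Cr$ of an isometry throughout $B_{1/4}(x)$. Lifting radial paths gives a smooth inverse branch of $u$ on $B_{1/8}(u(x))$. Translate so that $u(x)=0$. In this chart, $h=(g^{ij}-\delta^{ij})$ satisfies $|h|\le Cr$.

By (3.1),
$$|\Delta_{\mathbb R^n}h|\le Cr|\partial^2h|+C|\partial h|^2+Cr.$$
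The Gagliardo–Nirenberg inequality gives $\|\partial h\|_{2q}^2\le C\|h\|_\infty(\|\partial^2h\|_q+\|h\|_\infty)$. The Calderón–Zygmund estimate therefore yields, for $\frac1{10}\le s<s'\le\frac19$,
$$\|\partial^2h\|_{L^q(B_s)}\le Cr\|\partial^2h\|_{L^q(B_{s'})}+Cr(s'-s)^{-2}.$$
These norms are finite because $g$ is smooth. The standard iteration in the radius absorbs the first term on the right. ∎

**Lemma 6.** *Near $p$ we have $\iota\ge c\rho$.*

*Proof.* We use Anderson's point-picking argument [An]. Suppose $x_k\to p$ and $\iota(x_k)/\rho(x_k)\to0$. Choose $y_k\in B_{\rho(x_k)/2}(x_k)$ at which
$$\big(\tfrac12\rho(x_k)-d(x_k,y)\big)/\iota(y)$$
is at least half its supremum. Put $r_k=\iota(y_k)$. Then $\iota\ge r_k/4$ on balls $B_{L_kr_k}(y_k)$ with $L_k\to\infty$.

By Lemma 5 and Cheeger–Gromov compactness, a subsequence of $(M,r_k^{-2}g,y_k)$ converges in $C^1$ to a complete flat manifold. It has Euclidean volume growth by Lemma 4(a), so it is $\mathbb R^n$.

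Lemma 3 excludes conjugate points along short segments. Klingenberg's lemma therefore gives a geodesic loop of length $2r_k$ at $y_k$. These loops subconverge to a geodesic loop in $\mathbb R^n$, a contradiction. ∎

Thus Lemma 5 applies at every $x\in M$ near $p$, with $r=c\rho(x)$. We call the resulting charts *standard*. Fix a small $c_0$, and let $\|T\|_x$ denote the $L^q$ mean of $|T|$ over $B_{c_0\rho(x)}(x)$. We have proved
$$\|\mathrm{Rm}\|_x\le C/\rho(x). \tag{3.2}$$

## 4. Every blow-up is a flat orbifold

**Proposition 7.** *Let $x_k\to p$ and $r_k\to0$, with $\rho(x_k)\le r_k$. A subsequence of $(X,d/r_k,x_k)$ converges in the pointed Gromov–Hausdorff sense to $\mathbb R^n/\Gamma$, with $\Gamma\subset O(n)$ finite. The set $S$ converges to $Z/\Gamma$, where $Z\subset\mathbb R^n$ is closed and, with $\rho=d(\cdot,Z)$,*
$$|B_r(z)\cap\{\rho<t\}|\le Ct^{2+\sigma}r^{n-2-\sigma}\qquad(z\in\mathbb R^n,\ 0<t\le r). \tag{4.1}$$
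*The set $\Omega=\mathbb R^n\setminus Z$ is simply connected, and $\Gamma$ acts freely on it. The metrics converge in $C^1$ on compact subsets of $\Omega/\Gamma$, and volumes of balls converge.*

Chen and Donaldson sketch a related statement for flat limit spaces [CD, Proposition 7]. We give a direct argument.

*Proof.* By Lemma 4(a), a subsequence converges to a proper length space $Y$. We may assume that $\rho/r_k$ converges too, and we again call the limit $\rho$.

The standard charts show that $Y_0=\{\rho>0\}$ is a flat manifold and that the convergence is $C^1$ there. Condition (V) passes to $Y_0$ and prevents volume from concentrating near $\{\rho=0\}$. Hence Lemma 4(a) passes to the limit, and $Y_0$ is dense.

By Lemma 4(b), each point of $Y_0$ is joined to a dense set of points by segments in $Y_0$. So $Y_0$ is connected and $Y$ is its completion.

*Step 1: almost every plane develops.* For an orthonormal frame $e$ of $Y_0$ and $v\in\mathbb R^2\subset\mathbb R^n$, let $\tau_ve$ be the parallel transport of $e$ along $a\mapsto\exp(a\,ev)$, $a\in[0,1]$, when this geodesic exists in $Y_0$. Each $\tau_v$ is injective and measure preserving on its domain. Call $e$ *bad* if $\tau_ve$ is undefined for some $v$.

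For a bad frame, take the largest open disc $|v|<R_0$ on which $\tau_ve$ is defined. The map $v\mapsto\exp(ev)$ is 1-Lipschitz on this disc, and $\rho(\exp(ev))$ tends to zero at some boundary point. So for all small $t$, we have $\rho(\exp(ev))<t$ on a subset of the disc of area at least $t^2$.

Fix $R$, and consider frames based in a fixed ball. By Fubini and (V), those for which
$$\mathrm{area}\{|v|<R:\ \tau_ve\text{ is defined and }\rho(\exp(ev))<t\}\ge t^2$$
have measure $O(t^\sigma)$. By Fatou's lemma, the bad frames form a null set.

*Step 2: the developing map is injective.* Let $D:\tilde Y_0\to\mathbb R^n$ be the developing map of the universal cover. Let $V_x$ be the open set of points joined to $x$ by a geodesic of $\tilde Y_0$. The map $D$ is injective on each $V_x$.

By Step 1, almost every $x$ has two properties:

- $D(V_x)$ has full measure in $\mathbb R^n$;
- almost every pair in $V_x\times V_x$ is joined by a geodesic.

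Fix such an $x$. Let $O$ be a small convex ball about a point of $\overline{V_x}$. Choose $y\in O\cap V_x$ such that $V_x\setminus V_y$ is null. Then $D(V_x\cap V_y)$ has full measure. Since $D$ is injective on $V_y$, the set $V_y\setminus V_x$ is null. As $O\subset V_y$, we get $O\subset\overline{V_x}$.

So $\overline{V_x}$ is open, and $V_x$ is dense. A local homeomorphism that is injective on a dense open set is injective.

*Step 3: the group is finite.* Identify $\tilde Y_0$ with $\Omega=D(\tilde Y_0)$. Almost every Euclidean segment lies in $\Omega$, so the completion of $\Omega$ is $\mathbb R^n$. The deck group $\Gamma$ acts by Euclidean isometries.

Given $k$ distinct elements of $\Gamma$, counting lifts gives
$$k\,\mathrm{vol}\,B_r^Y\le\omega_n(r+C_k)^n.$$
Letting $r\to\infty$ and using the lower volume bound, we see that $k$ is bounded. Thus $\Gamma$ is finite and fixes a point, which we take as the origin. Then $Y=\mathbb R^n/\Gamma$, and (V) lifts to (4.1). ∎

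By (4.1), $\mathcal H^{n-2}(Z)=0$. We will use the following standard facts about a closed $\mathcal H^{n-2}$-null subset of a Euclidean ball. Almost every line segment misses it, so its complement is connected. It is removable for Sobolev functions and for bounded harmonic functions.

Let $\chi_t$ be a function of $\rho$ that vanishes on $\{\rho\le t\}$, equals one on $\{\rho\ge2t\}$, and satisfies $|\nabla\chi_t|\le1/t$. By (V) or (4.1), locally
$$\int|\nabla\chi_t|^2=O(t^\sigma). \tag{4.2}$$

## 5. Two linear lemmas

The tangent cone of $\mathbb R^n/\Gamma$ at any point is again a finite linear quotient, pointed at its vertex. By Proposition 7 and a diagonal argument, we can therefore fix $r_k\to0$ such that
$$(X,d/r_k,p)\longrightarrow(\mathbb R^n/\Gamma,0).$$
From now on all quantities refer to the rescaled metrics. Put $M_k(R)=M\cap B_R(p)$ for $R\le20$. On these sets,
$$\|\mathrm{Rm}\|_x\le Cr_k/\rho(x),\qquad|\nabla f|+|\mathrm{Ric}_f|\le Cr_k. \tag{5.1}$$

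For a Riemannian covering $N_k\to M_k(R)$, let $N_k(R')$ be the preimage of $M_k(R')$. The functions $\rho$ and $d(p,\cdot)$ and the standard charts lift to $N_k$.

**Lemma 8.** *Let $0<\beta<b<1+\sigma$. Let $\alpha_k$ be smooth 1-forms on $N_k$ with values in a tensor bundle of fixed type. Assume:*

1. *$|\alpha_k|\le C\rho^{-b}$;*
2. *$\alpha_k\to0$ uniformly on $\{\rho\ge\tau\}$, for each $\tau>0$;*
3. *$\|d\alpha_k\|_x+\|d^*\alpha_k\|_x\le o(1)\rho(x)^{-1-\beta}$ uniformly, wherever the left side is defined. Here $d$ is the covariant exterior derivative.*

*Then $\sup_{N_k(R-1)}\rho^\beta|\alpha_k|\to0$.*

*Proof.* Otherwise, along a subsequence, $\rho^\beta|\alpha_k|\ge c$ at points $z_k\in N_k(R-1)$. Put
$$\delta=R-d(p,\cdot),\qquad \omega_k(s)=s^b\max\{s,\rho(z_k)\}^{\beta-b}\le s^\beta.$$
The function $\delta^2\omega_k(\rho)|\alpha_k|$ is bounded for each $k$ by assumption 1, and its supremum is at least $c$. Choose $x_k$ where it is at least half its supremum, and put $s_k=\rho(x_k)$.

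Then $|\alpha_k|(x_k)\ge cs_k^{-\beta}$, so $s_k\to0$ by assumption 2. Assumption 1 gives $\delta(x_k)^2\ge cs_k^{b-\beta}$. Since $b-\beta<2$, it follows that $s_k/\delta(x_k)\to0$.

Rescale distances by $1/s_k$, and multiply $\alpha_k$ by a constant so that $|\alpha_k|(x_k)=1$. On each bounded set, for large $k$, the choice of $x_k$ and assumption 3 give
$$|\alpha_k|\le3\max\{\rho^{-\beta},\rho^{-b}\},\qquad \|d\alpha_k\|_x+\|d^*\alpha_k\|_x\le o(1)\rho(x)^{-1-\beta}. \tag{5.2}$$

Apply Proposition 7 at the projections of the points $x_k$, obtaining $\Omega'=\mathbb R^n\setminus Z'$. Since $\Omega'$ is simply connected, the approximating maps from any relatively compact smooth domain of $\Omega'$ to $M$ lift to $N_k$ for large $k$. Choose the lifts through $x_k$.

The elliptic estimate for $d+d^*$ in standard charts bounds $\alpha_k$ in $W^{1,q}_{\rm loc}$. As $q>n$, a subsequence converges locally uniformly to a closed and coclosed form $\alpha$ on $\Omega'$. It is nonzero and obeys the first bound in (5.2).

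By (4.1), $\alpha\in L^1_{\rm loc}(\mathbb R^n)$, and locally
$$\int|\nabla\chi_t||\alpha|=O(t^{1+\sigma-b})\to0.$$
So $\alpha$ is closed and coclosed on all of $\mathbb R^n$, and its components are harmonic. Again by (4.1), the mean of $|\alpha|$ over a ball of radius $L\ge1$ is $O(L^{-\beta})$. The mean value property gives $\alpha=0$, a contradiction. ∎

**Lemma 9.** *Consider either of the following situations.*

- *$N_k=M_k(R)$, and $w$ is a parallel tensor field on $N=(\Omega\cap B_R)/\Gamma$.*
- *The $N_k$ are $\Gamma$-coverings of $M_k(R)$ converging equivariantly to $N=\Omega\cap B_R$, and $w:N\to\mathbb R^n$ is the inclusion.*

*Then there are uniformly bounded solutions of $\Delta_fw_k=0$ on $N_k(R-1)$ that converge to $w$ in $C^1_{\rm loc}$. In the second case they can be chosen equivariant. On tensors, $\Delta$ denotes the rough Laplacian.*

*Proof.* Transplant $\chi_{t_k}w$ to $N_k(R-\frac12)$, with $t_k\to0$ slowly. By (4.2), this gives uniformly bounded fields $w_k^0\to w$ of bounded energy.

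Minimize $\int|\nabla\,\cdot\,|^2dm$ in $w_k^0+W^{1,2}_0(N_k(R-1))$. Radial truncation at height $\sup|w_k^0|$ does not increase energy, so a minimizer $w_k$ exists and has the same bound. In the second case, averaging over $\Gamma$ makes it equivariant.

Any weak limit lifts to a bounded field of finite energy on $\Omega\cap B_{R-1/2}$. This field is harmonic in $B_{R-1}\setminus Z$ and equals $w$ outside $B_{R-1}$. Since $Z$ is removable, uniqueness for the Dirichlet problem shows that it equals $w$. Interior $W^{2,q}$ estimates in standard charts give $C^1_{\rm loc}$ convergence. ∎

## 6. Proof of Theorem A

Fix $0<\beta<\min\{\sigma,1/n\}$. We start with $R=20$. Each application of an interior estimate, or of Lemma 4(c), 8 or 9, costs at most one unit of radius. We suppress these radii; all final estimates hold over $M_k(3)$.

### Step 1: the covering

Regard homogeneous generators of the ring of $\Gamma$-invariant polynomials as a tuple $T_0$ of symmetric tensors. Its stabilizer in $O(n)$ is exactly $\Gamma$. Indeed, invariant polynomials separate orbits. So if $A$ fixes $T_0$, then $\mathbb R^n=\bigcup_{\gamma\in\Gamma}\ker(A-\gamma)$, and hence $A\in\Gamma$. This is the finite-group case of a classical device of Mostow and Palais.

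The tuple $T_0$ defines a parallel field on $\Omega/\Gamma$. Let $T_k$ be given by Lemma 9. Interior estimates give $|\nabla T_k|\le C/\rho$. Moreover,
$$d\nabla T_k=\mathrm{Rm}*T_k,\qquad d^*\nabla T_k=-\nabla_{\nabla f}T_k.$$
By (5.1), Lemma 8 applies with $b=1$. It gives $|\nabla T_k|\le o(1)\rho^{-\beta}$.

Read $T_k$ in an orthonormal frame. Its distance to the orbit $O(n)T_0$ does not depend on the frame, and tends to zero uniformly on each set $\{\rho\ge\tau\}$. Integrating $|\nabla T_k|$ along the paths of Lemma 4(c) shows that this distance tends to zero uniformly up to $S$.

For large $k$, nearest-point projection onto the orbit therefore gives a smooth field $T_k'$ with $|\nabla T_k'|\le C|\nabla T_k|$. Define
$$N_k=\{\text{orthonormal frames in which $T_k'$ has components }T_0\}.$$
This is a principal $\Gamma$-bundle, and hence a covering.

The same construction for $T_0$ on $\Omega/\Gamma$ gives $\Omega$ with its standard frame. Since $T_k'\to T_0$ locally, the coverings $N_k$ converge equivariantly to $\Omega$ on compact sets.

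Let $\theta_k$ be the tautological $\mathbb R^n$-valued orthonormal coframe on $N_k$. It converges locally uniformly to the standard coframe. In this coframe, $\nabla T_k'$ is the connection form applied to $T_0$. The map $\mathfrak{so}(n)\ni A\mapsto A\cdot T_0$ is injective, because $\Gamma$ is finite. Thus
$$|\nabla\theta_k|\le o(1)\rho^{-\beta}. \tag{6.1}$$

### Step 2: harmonic coordinates on the covering

Lemma 9 gives bounded equivariant $f$-harmonic maps $u_k:N_k\to\mathbb R^n$ converging to the inclusion.

First take $\alpha_k=du_k-\theta_k$. Interior estimates give $|\alpha_k|\le C/\rho$, and
$$d\alpha_k=-d\theta_k,\qquad d^*\alpha_k=-du_k(\nabla f)-d^*\theta_k.$$
By (5.1) and (6.1), Lemma 8 applies with $b=1$. In particular, $|du_k|\le C\rho^{-\beta}$.

Next take $\alpha_k=\nabla du_k$. Schauder estimates in standard charts now give $|\alpha_k|\le C\rho^{-1-\beta}$. They also give $\alpha_k\to0$ uniformly on $\{\rho\ge\tau\}$, since the limit of $u_k$ is affine. The Ricci identity gives
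$$d\alpha_k=\mathrm{Rm}*du_k,\qquad -d^*\alpha_k=\nabla^2u_k(\nabla f,\cdot)+\mathrm{Ric}_f(\nabla u_k,\cdot).$$
Lemma 8, with $b=1+\beta$, yields
$$|\nabla^2u_k|\le o(1)\rho^{-\beta}. \tag{6.2}$$
Integrating (6.1) and (6.2) along lifts of the paths of Lemma 4(c), we obtain
$$\sup_{N_k(3)}|du_k-\theta_k|\to0. \tag{6.3}$$

### Step 3: the chart

By (6.3), $u_k$ descends to a 2-Lipschitz map on $M_k(1)$. This extends to
$$\bar u_k:B_1(p)\to\mathbb R^n/\Gamma.$$
The maps $\bar u_k$ converge to the identity on the dense regular part, and hence uniformly.

Let $B=B_{1/2}(0)$ and $U=\bar u_k^{-1}(B/\Gamma)$. For large $k$, the map $\bar u_k:U\to B/\Gamma$ is proper. Also $\mathrm{vol}\,U\to|B|/|\Gamma|$.

Let $E\subset B$ be the preimage of $\bar u_k(S\cap U)$. It is relatively closed and $\mathcal H^{n-2}$-null. Let $\hat U\subset N_k$ be the preimage of $U\cap M$.

Over the connected set $B\setminus E$, the map $u_k|_{\hat U}$ is a proper local diffeomorphism. It is therefore a covering, say with $\nu$ sheets. By (6.3),
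$$\nu|B|=\int_{\hat U}|\det du_k|=(1+o(1))\,|\Gamma|\,\mathrm{vol}\,U\longrightarrow|B|.$$
So $\nu=1$ for large $k$. Fix such a $k$.

Define $\Psi:B\setminus E\to M$ as $u_k^{-1}$ followed by the covering projection. It is locally 2-Lipschitz. Almost every line segment misses $E$, so $\Psi$ extends to a $\Gamma$-invariant 2-Lipschitz map on $B$.

By density, the induced map $B/\Gamma\to U$ is inverse to $\bar u_k$. It is thus a bi-Lipschitz homeomorphism, and $E=\Psi^{-1}(S)$.

### Step 4: regularity

Put $\hat g=\Psi^*g$ and $\hat f=f\circ\Psi$ on $B\setminus E$. By (6.3), $\hat g$ is uniformly close to the Euclidean metric. By (6.2), $|\partial\hat g|\le C(\rho\circ\Psi)^{-\beta}$.

Condition (V) makes $\rho^{-2}$ integrable. Since $E$ is removable, $\hat g\in W^{1,2/\beta}(B)$. In particular, $\hat g$ is Hölder continuous.

Write (3.1) on $B\setminus E$ in divergence form:
$$\partial_a(\hat g^{ab}\partial_b\hat g^{ij})=\tilde Q^{ij}(\hat g,\partial\hat g)+2\,\mathrm{Ric}_f^{ij}. \tag{6.4}$$
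The right side lies in $L^{1/\beta}$, and $1/\beta>n$. Multiplying test functions by $\chi_t\circ\Psi$ and using (4.2) shows that (6.4) holds weakly on all of $B$.

Linear regularity theory [GT] gives $\hat g\in C^{1,\alpha}_{\rm loc}$ for some $\alpha>0$. The right side of (6.4) is then locally bounded, so $\hat g\in W^{2,s}_{\rm loc}$ for every $s<\infty$.

The function $\hat f$ is Lipschitz. Since the coordinates are $f$-harmonic,
$$\hat g^{ab}\partial_a\hat f=(\det\hat g)^{-1/2}\,\partial_a\big((\det\hat g)^{1/2}\hat g^{ab}\big).$$
Hence $\hat f\in W^{2,s}_{\rm loc}$ as well. If $\mathrm{Ric}_f=\lambda g$, bootstrapping (6.4) shows that $\hat g$ is smooth, and then so is $\hat f$.

Removing $E$ does not change the length metric of the continuous tensor $\hat g$, because polygonal paths can be perturbed off $E$. So the homeomorphism of Step 3 is a measure-preserving isometry near $p$.

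Finally, recentre at a point of $\Psi^{-1}(p)$, replace $\Gamma$ by the stabilizer of that point, shrink $B$, and undo the scaling. ∎

## 7. The converse and the corollaries

**Proposition 10.** *Let $p$ be thin and $\eta_*(p)>-\infty$.*

(a) *If $\mathrm{Ric}_f\ge\lambda$ near $p$, then $\eta_*(p)\ge\lambda$.*

(b) *Suppose $\mathrm{Ric}_f\le\lambda$ near $p$. Let $\kappa(r)$ be the supremum of $\int_\gamma|\mathrm{Rm}|\,ds$ over segments in $M\cap B_r(p)$. If $\kappa(r)\to0$ as $r\to0$, then $\eta^*(p)\le\lambda$.*

*Proof.* Part (a) follows from Lemma 1 and (2.2).

For (b) we use the test transports of [St, Li]. Let $\gamma\subset M\cap B_r(p)$ be a segment from $x$ to $y$ that extends as a minimizing geodesic beyond both ends. Then $d^2$ is smooth near $(x,y)$, and $\int_0^1|R_\gamma|\le C\ell\kappa(r)$.

For small $r$, it follows that the Riccati solution with $U(0)=0$ exists on $[0,1]$ and satisfies $|U|\le C\ell\kappa(r)$. The Jacobi equation also gives
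$$\nabla_x^2\tfrac12d^2(x,y)=I+O(\ell\kappa(r))>0.$$

Choose a smooth $\varphi$ with $-\nabla\varphi(x)=\dot\gamma_0$ and $\nabla^2\varphi(x)=0$. Put $T(z)=\exp_z(-\nabla\varphi(z))$. For $z$ near $x$, the function $\frac12d^2(\cdot,Tz)-\varphi$ is convex on a fixed small convex ball and critical at $z$. So $T$ is an optimal map for measures supported near $x$.

Shrinking their supports to $x$ in (2.2) gives
$$\eta(x,y)\le\lambda+C\kappa(r)^2.$$
Such pairs $(x,y)$ are dense near $(p,p)$ by Lemma 2. Lower semicontinuity of $\eta$ completes the proof. ∎

**Proof of Theorem B.** At smooth points near $p$ we have $\eta_*=\eta^*=\lambda$. Hence $\eta_*(p)\le\lambda\le\eta^*(p)$. Proposition 10(a) gives $\eta_*(p)=\lambda$.

Near a smooth orbifold point the curvature is bounded, so Proposition 10(b) gives $\eta^*(p)=\lambda$. At any other point, Theorem A gives $\eta^*(p)=+\infty$. ∎

**Proof of Corollary C.** *Part 1.* The RCD condition gives $\eta_*\ge K$, local compactness and local doubling. On $M$ it gives
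$$\mathrm{Ric}_f\ge Kg+\frac{df\otimes df}{N-n},$$
with $df=0$ if $N=n$. Since $\eta^*(p)<\infty$ bounds $\mathrm{Ric}_f$ above, $\nabla f$ is bounded near $p$. Weighted volume comparison [WW] then gives $\mathrm{vol}\,B_r(x)\le Cr^n$ for $r<\rho(x)$.

Take the Assouad exponent $s$ in $(n-3,n-2)$. For $t'\le r$, the shell $B_r(x)\cap\{t'/2\le\rho<t'\}$ is covered by $C(r/t')^s$ balls of radius $t'/4$ centred in the shell. Summing over $t'=2^{-i}t$ proves (V) with $\sigma=n-2-s$. So Theorem A applies.

*Part 2.* On RCD spaces, $\eta\le\vartheta^+$ [St, Theorem 1.6 and §2 of the arXiv version]. So part 1 provides an orbifold chart. Normalize it so that $\hat g(0)=I$, and suppose $\Gamma\ne\{1\}$.

The Christoffel symbols of $\hat g$ are bounded. Hence a short segment from $0$ to $\hat y$ has initial direction $\xi=\hat y/|\hat y|+O(|\hat y|)$. We can therefore choose $y=\Psi(\hat y)\in M$, arbitrarily close to $p$, such that $\xi$ is not fixed by $\Gamma$.

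The projected path is a segment, because $\Gamma$ fixes $0$. Choose a point $z\ne y$ on it so close to $y$ that $d(z,\cdot)$ is smooth near $y$. Put
$$a=d(z,\cdot)-d(z,p),\qquad b=d(z,\cdot)-d(z,y).$$
The first variation inequality gives
$$a(\Psi(w))\le-\max_{\gamma\in\Gamma}\langle w,\gamma\xi\rangle+o(|w|).$$

The heat flow is stable under pointed measured convergence of RCD spaces [GMS], and $\int d^2(x,\cdot)\,dP_t\delta_x=O(t)$. After rescaling by $t^{-1/2}$, the measure $P_t\delta_y$ therefore converges to the law of a centred Gaussian vector $G$ with covariance $2I$. Likewise, $P_t\delta_p$ converges to the projection of this law to $\mathbb R^n/\Gamma$. First moments converge in both cases. Consequently
$$\int b\,dP_t\delta_y=o(\sqrt t),\qquad \limsup_{t\to0}t^{-1/2}\int a\,dP_t\delta_p\le-\mathbb E\max_\gamma\langle G,\gamma\xi\rangle<0.$$

Use the product coupling and the inequality $d(x',y')\le d(p,y)+a(x')+b(y')$. For small $t$ we obtain
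$$W_2^2(P_t\delta_p,P_t\delta_y)\le d^2(p,y)-c\sqrt t.$$
Thus $\vartheta^+(p,y)=+\infty$, contradicting $\vartheta^*(p)<\infty$.

*Einstein limits.* Such a limit is $\mathrm{RCD}(\lambda,n)$ with $f=0$. It is the completion of its regular set, which is a smooth Einstein manifold [CC]. Its singular set satisfies a scale-invariant $(n-4)$-dimensional packing estimate [JN, §1.2]. By the covering argument in part 1, every singular point is thin. So Theorem B applies. ∎

**Proof of Corollary D.** The regular part of the cone has metric $dr^2+\sin_K^2(r)h$ and weight $f=\phi-(N-n+1)\log\sin_K r$. By [Li, §2.3],
$$\mathrm{Ric}_f(\partial_r,\partial_r)=(n-1)K+\frac{N-n+1}{\sin_K^2r},\qquad \mathrm{Ric}_f(\partial_r,V)=-\frac{\sin_K'r}{\sin_Kr}\,d\phi(V).$$
So condition 1 forces $N=n-1$ and $d\phi=0$.

We next check (V). Near $o$, the function $\rho(r,x)$ is comparable to $r\min\{1,d(x,F\setminus F_0)\}$. Integrating in $r$ gives
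$$\mathrm{vol}(B_R(o)\cap\{\rho<t\})\le C\int_0^Rr^{n-1}(t/r)^{2+\sigma}dr\le Ct^{2+\sigma}R^{n-2-\sigma}.$$
On balls whose radius is small compared with their distance to the vertices, the cone is uniformly bi-Lipschitz to a rescaled product. There (V) follows from (V) for $F$. Thus (V) holds everywhere.

Theorem A identifies the tangent cone $C(F)$ with $\mathbb R^n/\Gamma$, which gives condition 2.

Under condition 2, the cone is a finite isometric quotient of the space form of curvature $K$. It is therefore $\mathrm{RCD}((n-1)K,n)$ [GKMS], so $\eta_*\ge(n-1)K$. Proposition 10(b) then gives condition 3. Condition 3 trivially implies condition 1. ∎

## 8. Sharpness

**Codimension two is not enough.** Let $X=\mathbb R^{n-2}\times C(\mathbb S^1_\theta)$, with cone angle $\theta<2\pi$ and $2\pi/\theta\notin\mathbb N$. This space satisfies (V) with $\sigma=0$. It is $\mathrm{RCD}(0,n)$, so $\eta\ge0$. Local translations along the dense set of segments avoiding the axis give $\eta\le0$, as for two-dimensional cones [St, ELS]. But the volume density on the axis is $\theta/2\pi$, so $X$ is not an orbifold.

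**The exponent $q=\infty$ is not attained.** Let $n\ge4$ and let $\mathcal W\ne0$ be an algebraic Weyl tensor. Near $0\in\mathbb R^n$, put
$$g_{ij}=\delta_{ij}+\mathcal W_{ikjl}\,z^kz^l\log|z|,\qquad f=0,$$
and make $g$ Euclidean outside a small ball. Direct differentiation gives $\mathrm{Rm}=c\,\mathcal W\log|z|+O(1)$ with $c\ne0$. Since $\mathcal W$ is trace-free, $\mathrm{Ric}=O(1)$.

The origin is a conic singularity in Li's sense, so the lower Ricci bound gives $\eta_*(0)>-\infty$ [Li, Proposition 5.8]. Also $\kappa(r)=O(r|\log r|)$, so Proposition 10 gives $\eta^*(0)<\infty$. Thus Theorem A applies. The curvature is unbounded, so the metric is not $W^{2,\infty}$ in any orbifold chart.
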